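\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\e}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\tr}{\mathop{\rm tr}}
\allowdisplaybreaks

\begin{document}

\centerline{\Large\bf The Casimir Energy to Second Order}
\smallskip
\centerline{\Large\bf in the Fine Structure Constant}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract:} {\small The Casimir energy of two ideal parallel plates is calculated in QED
to order $\alpha^2$ when their separation $L$ is large compared with the Compton wavelength
$1/m$. The dominant term of this order varies as $1/mL^4$. It comes from vacuum polarization
and from light-by-light scattering at the plates, and is found in closed form. It multiplies
the known first-order correction by $1+3.4731\,\alpha/\pi$. The next term varies as
$1/m^2L^5$ and cannot be absorbed into a shift of the separation. The Euler-Heisenberg term
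of Kong and Ravndal is recovered from the full theory, but it is only a part of the
coefficient of $1/L^7$. The complete coefficient has the opposite sign.

PACS numbers: 12.20.Ds; 03.70.+k}

\bigskip
Two conducting plates in vacuum have an interaction energy per unit area of $-\pi^2/720L^3$,
as Casimir showed\cite{Casimir}, and the force between conductors is well established by
experiment\cite{exp}. His result involves free photons only. The corrections due to virtual
electrons are far too small to be measured, but they are a basic test of our ability to treat
an interacting gauge theory with boundaries.

The first-order correction $\pi^2\alpha/2560mL^4$ was found by Bordag, Robaschik and
Wieczorek\cite{BRW} for thin, ideal plates which do not act on the electron field. Kong and
Ravndal\cite{KR} used the Euler-Heisenberg Lagrangian\cite{EH} instead. After regularizing an
integral which diverges at the plates, they obtained the second-order term
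\begin{equation}
   E_{KR}=-\frac{11\pi^4\alpha^2}{2^7 3^5 5^3\,m^4L^7}.                    \label{KR}
\end{equation}
The first-order calculation was later extended to a sphere\cite{BL} and to penetrable
mirrors\cite{BS}. It was also reconciled with effective field theory\cite{RT,Melnikov,AB},
where it comes from an operator located on the plates. To our knowledge the coefficient of
this operator is known only to order $\alpha$, and (\ref{KR}) is the only term of order
$\alpha^2$ that has been calculated.

Here we take all diagrams of order $\alpha^2$ in the model of \cite{BRW} and find the
coefficients of $1/L^4$, $1/L^5$ and $1/L^7$. The main new ingredient is the light-by-light
diagram within a Compton wavelength of a plate, where the Euler-Heisenberg approximation
fails. The result is given in (\ref{result}).

We work in Euclidean space with the plates at $z=0$ and $z=L$. The three-momentum of a photon
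along the plates is $p$, and $\kappa=|p|$. Energies are per unit area, and terms independent
of $L$ are dropped. Following \cite{BRW,BL}, we impose the boundary conditions by integrating
over conserved currents $j$ on the plates. The partition function is then
$\int{\cal D}j\,\langle e^{i\int jA}\rangle$, with the average taken in QED without plates.
By Furry's theorem,
\[
   \ln\langle e^{i\int jA}\rangle=-\tfrac12\,jDj-\tfrac1{4!}\,S_4(Dj)^4+O(\alpha^3),
\]
where $D$ is the full photon propagator, renormalized on shell, and $S_4$ is the one-loop
four-photon vertex. To order $\alpha^2$ the energy is therefore $E=E_2+E_4$. Here $E_2$ comes
from the Gaussian determinant and
\begin{equation}
   E_4=\tfrac18\,S_4\bar D\bar D ,                                          \label{E4}
\end{equation}
where $\bar D$ is the change in the free photon propagator caused by the plates.

For each of the two polarizations orthogonal to $p$, the Gaussian form is a $2\times2$ matrix
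in the plate labels. Its diagonal elements are $(1+\kappa g)/2\kappa$ with
\[
   g(\kappa)=\frac2\pi\int_0^\infty dk\left[D(k^2+\kappa^2)-\frac1{k^2+\kappa^2}\right]
            =g_0-g_2\kappa^2+\cdots .
\]
To this order the cut of $D$ begins at the pair threshold. Hence $g$ is analytic in $\kappa^2$
near zero, and the off-diagonal elements are $e^{-\kappa L}/2\kappa$ up to terms of order
$e^{-2mL}$. This gives
\begin{equation}
   E_2=\int\!\frac{d^3p}{(2\pi)^3}\,\ln\left[1-\frac{e^{-2\kappa L}}{(1+\kappa g)^2}\right].
                                                                            \label{E2}
\end{equation}
We expand the logarithm, use $(1+\kappa g)^{-2n}=1-2n\kappa g+n(2n+1)\kappa^2g^2+\cdots$ and
integrate term by term:
\begin{align}
   E_2={}&-\frac{\pi^2}{720L^3}+\frac{\pi^2g_0}{240L^4}
       -\frac{3g_0^2\,[2\zeta(4)+\zeta(5)]}{8\pi^2L^5}\nonumber\\
       &-\frac{\pi^4g_2}{504L^6}
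       +\frac{45g_0g_2\,[2\zeta(6)+\zeta(7)]}{8\pi^2L^7}+\cdots .           \label{E2exp}
\end{align}
The one-loop spectral function gives
\[
   g(\kappa)=\frac{\alpha}{3\pi}\int_{4m^2}^\infty\frac{d\lambda}{\lambda}
   \left(1+\frac{2m^2}{\lambda}\right)\sqrt{\frac{1-4m^2/\lambda}{\lambda+\kappa^2}}
   =\frac{3\alpha}{32m}-\frac{5\alpha\kappa^2}{1536m^3}+\cdots .
\]

We also need $g_0$ to second order. Write $D=k^{-2}+D^{(1)}+D^{(2)}+k^2(D^{(1)})^2$, where
$D^{(n)}$ contains one irreducible $n$-loop polarization insertion. The two integrals required
also occur in the hyperfine splitting of muonium, as insertions in the exchanged photons. They
were calculated by Eides, Karshenboim and Shelyuto\cite{EKS} and confirmed in \cite{KN}:
\begin{align*}
   \frac{16m}{\pi}\int_0^\infty dk\,D^{(2)}
      &=\frac{\alpha^2}{\pi}\left(\frac{224}{15}\ln2-\frac{38\pi}{15}-\frac{118}{225}\right),\\
   \frac{24m}{\pi}\int_0^\infty dk\,k^2(D^{(1)})^2&=\frac{36}{35}\,\frac{\alpha^2}{\pi}.
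\end{align*}
Consequently
\begin{equation}
   g_0=\frac{3\alpha}{32m}+\frac{\alpha^2}{\pi m}
       \left(\frac{28}{15}\ln2-\frac{19\pi}{60}+\frac{127}{6300}\right).    \label{g0}
\end{equation}

We turn to the light-by-light term (\ref{E4}). For $z,z'<L$, inversion of the $2\times2$
matrix gives $\bar D=\bar D_1+\Delta$ for each polarization, with
\begin{equation}
   \bar D_1=-\frac{e^{-\kappa(|z|+|z'|)}}{2\kappa},\qquad
   \Delta=-\frac{2\sinh\kappa z\,\sinh\kappa z'}{\kappa\,(e^{2\kappa L}-1)}\,
          \theta(z)\theta(z').                                              \label{split}
\end{equation}
The first term is due to the left plate alone. By reflection symmetry
$E_4=2\int_{-\infty}^{L/2}dz\,\ve(z)$, where $\ve$ is the quartic part of the gauge-invariant
one-loop Lagrangian with its fields contracted by $\bar D$. This Lagrangian is nonlocal only
over distances of order $1/m$. For $mz\gg1$ it has an expansion in pairs of derivatives, and
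the first term gives the density found in \cite{KR},
\begin{equation}
   \ve_{EH}=-\frac{\pi^4\alpha^2}{2^73^35\,m^4L^8}\left[\frac{11}{225}
   +9\left(\frac3{\sin^4\vartheta}-\frac2{\sin^2\vartheta}\right)^2\right],
   \qquad\vartheta=\frac{\pi z}{L}.                                         \label{eEH}
\end{equation}

At fixed positions $\Delta$ has a Taylor series in $L^{-2}$ which starts at $L^{-4}$. Taking
out its first two terms, we write
\[
   \ve=\ve_0(z)+L^{-4}\ve_4(z)+L^{-6}\ve_6(z)+\ve_*(z,L).
\]
All four terms vanish as $z\to-\infty$, the last three exponentially. For $z\to+\infty$ the
first three fall off as $z^{-8}$, $z^{-4}$ and $z^{-2}$, and these tails are the three pole
terms of (\ref{eEH}).

Only $\ve_0$, which is independent of $L$, can have an ultraviolet divergence at the plate.
The other terms contain at most one factor $\bar D_1$. The electron loop together with this
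factor has two external field strengths on a three-dimensional surface, so its degree of
divergence is $-1$. The marginal surface operators $\bar\psi\psi$ and $\bar\psi\gamma_z\psi$
are excluded as subdivergences by chiral symmetry and charge conjugation.

The remainder $\ve_*$ is of order $L^{-8}$. For $1/m\ll z\le L/2$ each further derivative
costs a factor $1/mz$, so $\ve_*$ differs from (\ref{eEH}) with its poles removed by
$O(m^{-6}z^{-2}L^{-8})$. The integral of this difference is $O(L^{-8})$. We now extend the
integrals of $\ve_0$, $\ve_4$ and $\ve_6$ to $+\infty$ and subtract their tails beyond $L/2$.
These tails combine with the integral of $\ve_*$ into the Hadamard finite part of
$\int_0^{L/2}dz\,\ve_{EH}$. The finite part of
$\int_0^{\pi/2}d\vartheta\,\sin^{-2n}\vartheta$ is $\sqrt\pi\,\Gamma(\frac12-n)/2\Gamma(1-n)$,
which vanishes for $n=1,2,\ldots$. Only the constant in (\ref{eEH}) survives, and
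\begin{equation}
   E_4=\frac2{L^4}\int_{-\infty}^\infty\!dz\,\ve_4+\frac2{L^6}\int_{-\infty}^\infty\!dz\,\ve_6
       +E_{KR}+O(L^{-8}).                                                   \label{E4exp}
\end{equation}
The prescription of Kong and Ravndal thus gives the correct $1/L^7$ term of this diagram, and
the diagram has no $1/L^5$ term.

It remains to calculate the first integral in (\ref{E4exp}). The leading term of $\Delta$ in
position space is $-\frac23\delta_{ab}f(z)f(z')\,\pi^2/240L^4$, where $f(z)=z\theta(z)$ and
$a,b$ label the directions along the plates. Therefore
\begin{equation}
   E_4=-4W\,\frac{\pi^2}{240L^4}+\cdots,\qquad
   W=\tfrac14\,S_4\bar D_1{\cal A}{\cal A},                                 \label{W}
\end{equation}
where ${\cal A}=b\,f(z)$ and $b$ is a unit vector along the plate. So $W$ is the two-loop
energy of a single plate which has a weak, constant field on one side.

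We treat $z$ as time and absorb the charge into the fields. After multiplication by
$\gamma_z$, the Dirac operator for momentum $q$ along the plate is
$\partial_z+\hat Q+f\hat b$. Here $Q=(q,m)$ is a four-vector and $\hat Q=\Gamma\cdot Q$, with
the anticommuting matrices $\Gamma=(i\gamma_z\gamma_a,\gamma_z)$. Let $G(z,z')$ be its inverse.

Transposition shows that $-G(z',z)$ is obtained from $G(z,z')$ by reversing the order of the
$\Gamma$'s and changing their signs. For a photon polarization $\e$ we also have
$-\hat\e\hat X\hat\e=\Gamma\cdot\bar X$, where $\bar X=X-2(\e\cdot X)\e$. Let a tilde denote
reversal of the order together with $X\to\bar X$ for every vector. Then
\begin{align}
   W&=e^4\int\frac{d^3q_1d^3q_2}{(2\pi)^6}\,\frac{I}{\kappa},\qquad p=q_1-q_2,   \label{WI}\\
   I&=\int_{z>z'}\!dz\,dz'\,e^{-\kappa(|z|+|z'|)}\,
      \tr\,[G_1(z,z')\tilde G_2(z,z')]\Big|_{\text{order }b^2},\nonumber
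\end{align}
averaged over $\e\perp p$. The two polarizations and the two orderings of $z,z'$ have been
counted. A Pauli-Villars regulator is understood, so that we may shift the loop momentum. The
expressions below converge at fixed $p$, and the regulator then drops out.

Put $\w=|Q|$, $n=Q/\w$, $\beta=b\cdot n$, $t=b-\beta n$ and $\Lambda=(1+\hat n)/2$.
Substitution into the Dirac equation shows that for $z>z'$
\begin{equation}
   G=\exp\left[-\int_{z'}^z(\w+\beta f+t^2f\xi)\right]
     \frac{(1+\xi(z)\hat t\,)\,\Lambda\,(1+\eta(z')\hat t\,)}{1+t^2\xi(z')\eta(z')}, \label{G}
\end{equation}
where
\[
   \xi'=2(\w+\beta f)\xi-f(1-t^2\xi^2),\qquad \eta'=-2(\w+\beta f)\eta+f(1-t^2\eta^2).
\]
The boundary conditions are that $\xi$ does not grow exponentially as $z\to\infty$ and that
$\eta=0$ for $z\le0$. To the order needed,
\begin{equation}
   \xi(z)=\xi_0(z)-\beta\left(\frac{z^2}{2\w^2}+\frac{3z}{4\w^3}+\frac3{8\w^4}\right),
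   \qquad\xi_0(z)=\frac{1+2\w z}{4\w^2}                                     \label{xi}
\end{equation}
for $z\ge0$, while $\xi(z)=\xi(0)e^{2\w z}$ for $z\le0$.

When both points are positive we write $G=G_c+\delta G$. Here $G_c$ is the propagator in a
constant field filling all of space. It is given by (\ref{G}) with the polynomial (\ref{xi})
and $\eta(z)=-\xi(-z)|_{\beta\to-\beta}$. The rest is
\begin{align*}
   \delta G=\frac{e^{-\w(z+z')}}{4\w^2}\Big\{&
      \Big[1+\frac{3\beta}{2\w^2}-\frac\beta2(z^2+z'^2)\Big]\Lambda\hat t\\
      &+t^2\big[\xi_0(z)(1-\Lambda)-\xi_0(z')\Lambda\big]\Big\}.
\end{align*}
In the term with two factors $G_c$, a common shift of $q_1$ and $q_2$ moves the midpoint of
$z,z'$ to the origin. With $y=\w(z-z')$ we then have
\begin{align*}
   2e^yG_c={}&1+\hat n+\frac{1+y}{2\w^2}\,\hat t\hat n
      -\frac{3+3y+y^2}{4\w^4}\,\beta\hat t\\
      &-\frac{t^2}{24\w^4}\left[3y+3y^2+y^3-(3+3y-y^3)\hat n\right].
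\end{align*}

All the traces can be expressed through
\[
   N=n_1\cdot\bar n_2,\quad U=t_1\cdot\bar n_2,\quad Z=t_1\cdot\bar t_2,\quad
   V=ZN-U\,n_1\cdot\bar t_2 .
\]
Writing $(X_1,X_2)=\tr X_1\tilde X_2$, we have
\begin{gather*}
   (1,\Lambda)=2,\qquad(\Lambda,\Lambda)=1+N,\qquad
   (\hat t\Lambda,\Lambda)=(\Lambda\hat t,\Lambda)=U,\\
   (\hat t\Lambda,\hat t\Lambda)=(\Lambda\hat t,\Lambda\hat t\,)=Z+V,\qquad
   (\Lambda\hat t,\hat t\Lambda)=(\hat t\Lambda,\Lambda\hat t\,)=Z-V.
\end{gather*}
The integrands in $z$ and $z'$ are now polynomials times exponentials. We omit the index 1,
use the symmetry of (\ref{WI}) under $1\leftrightarrow2$, and set
\[
   \Sigma=\w+\w_2+\kappa,\qquad\rho=\w+\kappa,\qquad\sigma=\beta+\beta_2 .
\]
Then $I=I_1+I_2+I_3+I_4$. Here $I_1$ comes from $z'<z<0$ and $I_2$ from $z'<0<z$. The region
$0<z'<z$ gives $I_3$ from the terms containing $\delta G$, and $I_4$ from $G_cG_c$:
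\begin{align}
 I_1={}&\frac{Z+V}{32\w^2\w_2^2\Sigma^2}-\frac{3\beta U}{8\w^4\rho\Sigma},\nonumber\\
 I_2={}&\frac{1+N}{\Sigma^4}\Big(\frac{3\sigma^2}{\Sigma^2}-\frac{2t^2}{\w\Sigma}
        -\frac{t^2}{2\w^2}\Big)
        -\frac{\sigma U}{\w\Sigma^4}\Big(\frac3\Sigma+\frac1{2\w}\Big)\nonumber\\
       &-\frac{\beta U}{\w^2\Sigma^2}\Big(\frac2{\Sigma^2}+\frac3{2\w\Sigma}+\frac3{4\w^2}\Big)
        +\frac{Z+V}{\w\w_2\Sigma^2}\Big(\frac1{2\Sigma^2}+\frac1{4\w\Sigma}
        +\frac1{16\w\w_2}\Big),\nonumber\\
 I_3={}&\frac{Z+V}{32\w^2\w_2^2\Sigma^2}+\frac1{8\w^2\rho\Sigma}\Big\{
        \beta U\Big(\frac3{\w^2}-\frac1{\rho^2}\Big)
        -\frac{\sigma U}{\Sigma}\Big(\frac2\Sigma+\frac1\rho\Big)\nonumber\\
       &+\Big(\frac Z{\w_2}-\frac{t^2N}{\w}\Big)\Big(\frac1\rho+\frac1\Sigma\Big)
        -\frac{t^2N}{\w^2}+\frac{t^2}{\w\Sigma}
        -\frac V{\w_2}\Big(\frac1\Sigma+\frac1{\w_2}\Big)\Big\},\nonumber\\
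 \kappa I_4={}&-\frac{t^2}{8\w\Sigma^2}\Big(\frac1{\w^2}+\frac2{\w\Sigma}+\frac2{\Sigma^2}\Big)
        +\frac{t^2N}{8\w\Sigma}\Big(\frac1{\w^3}+\frac1{\w^2\Sigma}-\frac2{\Sigma^3}\Big)
        \nonumber\\
       &-\frac{\beta U}{4\w^2\Sigma}\Big(\frac3{\w^2}+\frac3{\w\Sigma}+\frac2{\Sigma^2}\Big)
        +\frac V{8\w\w_2\Sigma}\Big(\frac1{\w\w_2}+\frac2{\w\Sigma}+\frac2{\Sigma^2}\Big).
                                                                            \label{I}
\end{align}

The terms with $\sigma$ can be removed by partial integration. The operator
$\partial=b\cdot(\partial_{q_1}+\partial_{q_2})$ leaves $p$ fixed and obeys
\begin{gather*}
   \partial\w=\partial\rho=\beta,\qquad\partial\Sigma=\sigma,\qquad\partial\beta=t^2/\w,\\
   \partial N=U/\w+(1\leftrightarrow2),\qquad\partial U=Z/\w_2-(t^2N+\beta U)/\w .
\end{gather*}
We add to $I$ the total derivative
\[
   \partial\left[\frac{3\sigma(1+N)}{5\Sigma^5}-\frac{9U}{20\w\Sigma^4}-\frac U{6\w^2\Sigma^3}
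   -\frac U{8\w^2\rho\Sigma}\Big(\frac1\rho+\frac1\Sigma\Big)\right]
\]
and take partial fractions using $\Sigma=\rho+\w_2$. In terms of $x=2\w/\Sigma$,
$K=\kappa/\w$ and $R=1+K$, this leaves
\begin{equation}
   \kappa I\;\to\;\w^{-5}\left(t^2a_0+t^2Na_1+\beta Ua_2+Va_3\right)+Za_4+Va_5,  \label{a}
\end{equation}
where
\begin{align*}
 a_0&=-\frac{x^2}{32R}-\frac{x^3}{32}-\frac{x^4}{64}-K\Big(\frac{x^4}{32}+\frac{x^5}{40}\Big),\\
 a_1&=\frac x{16R}+\frac{x^2}{32}-\frac{x^4}{64}
      +K\Big(\frac{x^3}{48}-\frac{x^4}{320}-\frac{x^5}{40}\Big),\\
 a_2&=\frac{Kx}{16R}\Big(3+\frac1R\Big)\Big(\frac x2+\frac1R\Big)-\frac{6x+3x^2+x^3}{16}
      -K\Big(\frac{3x^2}{16}+\frac{x^3}8+\frac{11x^4}{160}\Big),\\
 a_3&=\frac{x^3}{32R},\qquad
 a_4=\frac{\kappa}{\w\w_2\Sigma^2}\Big(\frac1{20\Sigma^2}+\frac1{12\w\Sigma}
      +\frac1{8\w\w_2}\Big),\\
 a_5&=\frac1{\w\w_2\Sigma^2}\Big[\frac1{4\w}+\frac1{2\Sigma}
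      +\kappa\Big(\frac1{2\Sigma^2}+\frac1{4\w\Sigma}+\frac1{8\w\w_2}\Big)\Big].
\end{align*}

The momentum integrals can now be done exactly. Let $k_1$ and $-k_2$ be the components of
$Q_1$ and $Q_2$ along $p$, so that $\kappa=k_1+k_2$. The other components form a common
three-vector ${\bf M}=(q_\perp,m)$. Since (\ref{a}) is homogeneous of degree $-5$, its integral
over $k_1$ and $k_2$ is $M^{-3}$ times a function of the direction of ${\bf M}$. But
$m\,d^2q_\perp/M^3$ is the element of solid angle on a hemisphere. Hence
\begin{equation}
   W=\frac{2\alpha^2}{\pi m}\,J,\qquad
   J=\frac1\pi\int_{\kappa>0}dk_1dk_2\,\langle\kappa I\rangle\Big|_{M=1},   \label{J}
\end{equation}
where the bracket is a uniform average over the directions of ${\bf M}$. We include in it an
average over $b$, on which $W$ does not depend. A component of a random unit three-vector has
second and fourth moments $1/3$ and $1/5$, and the mixed fourth moment is $1/15$. With
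$c_i=M/\w_i$ and $s_i=k_i/\w_i$, and again omitting the index 1, this gives
\begin{align}
 \langle t^2\rangle&=\tfrac23+\tfrac19c^2,&
 \langle t^2N\rangle&=cc_2\left(\tfrac29+\tfrac1{15}c^2\right)
                      -ss_2\left(\tfrac23+\tfrac19c^2\right),\nonumber\\
 \langle V\rangle&=-\tfrac19cc_2,&
 \langle\beta U\rangle&=cc_2\left(\tfrac1{15}c^2-\tfrac19\right)-\tfrac19ss_2c^2,\nonumber\\
 &&\langle Z\rangle&=\tfrac{17}{45}c^2c_2^2-\tfrac13cc_2ss_2 .              \label{av}
\end{align}

Let $J_i$ be the contribution of $a_i$ to $J$. For $i\le3$ we use the variables $s=2Y-1$ and
$K$, together with $w=\w_2/\w=2/x-R$. Then
\[
   \frac{dk_1dk_2}{\w^5}=c\,ds\,dK,\qquad c_2=\frac cw,\qquad s_2\,dK=dw,\qquad
   K=\frac{1-x}{x(1-Yx)} .
\]
The integrals over $0<K<\infty$ become integrals of rational functions of $x$. In terms of
$\ell_0=-\ln(1-Y)$ and $\ell_n=\int_0^1dx\,x^{n-1}/(1-Yx)$ they are
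\begin{align*}
 \textstyle\int a_0\,dK&=(-\ell_1-3\ell_3-4\ell_4+8\ell_5)/32,\\
 \textstyle\int a_1\,dK/w&=(15\ell_1+5\ell_2+23\ell_3+24\ell_4-48\ell_5)/480,\\
 \textstyle\int a_1\,dw&=(25-30\ell_0+20\ell_1-26\ell_2-9\ell_3+165\ell_4-120\ell_5)/480,\\
 \textstyle\int a_2\,dK/w&=-(120\ell_1+45\ell_2+56\ell_3+66\ell_4)/320,\\
 \textstyle\int a_2\,dw&=(5+15\ell_0+8\ell_2+10\ell_3-33\ell_4)/80
                         -\tfrac9{16}\ln(c\,\kappa_{\max}),\\
 \textstyle\int a_3\,dK/w&=\ell_2/64 .
\end{align*}
The electron loop must be integrated before the photon momentum, and we have enforced this by
a cutoff $\kappa<\kappa_{\max}$. The resulting logarithm is even in $s$. In (\ref{av}) it
multiplies an odd function, so it drops out.

Since $c^2=4Y(1-Y)$ and $Y^n\ell_n=\ell_0-\sum_{j=1}^{n-1}Y^j/j$, the integrals over $s$
reduce to beta functions and their derivatives. The table gives $\pi^{-1}\int_{-1}^1ds$ of
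$\ell_n$ times the weight at the top of each column, with $l=\ln2$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|ccccc}
 & c & c^3 & c^5 & sc & sc^3\\ \hline
\ell_0 & & & & \frac16 & \frac3{40}\\
\ell_1 & 4l-2 & 2l-\frac56 & \frac32l-\frac{47}{80} & \frac32-2l & \frac{19}{48}-\frac12l\\
\ell_2 & 6-8l & 12l-8 & 5l-\frac{77}{24} & 16l-11 & \frac{67}{12}-8l\\
\ell_3 & \frac13 & \frac{67}2-48l & 40l-\frac{661}{24} & \frac{67}6-16l & 72l-\frac{399}8\\
\ell_4 & \frac4{15} & 32l-22 & \frac{333}2-240l & \frac1{15} & \frac{355}4-128l\\
\ell_5 & \frac{47}{210} & \frac3{20} & 320l-\frac{3547}{16} & \frac5{84} & 64l-\frac{3547}{80}
\end{array}
\]
With the weights in (\ref{av}) we obtain
\begin{align*}
 J_0&=-\frac{5\,l}{144}-\frac{13}{30240},&
 J_1&=\frac{12359\,l}{2880}-\frac{1434379}{483840},\\
 J_2&=-\frac{11399\,l}{2880}+\frac{954211}{345600},&
 J_3&=-\frac l{48}+\frac1{72}.
\end{align*}

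For the last two terms we use homogeneity to put $\w_{1,2}=1\pm\tau\nu$ and
$k_{1,2}=\tau\pm\nu$, with $0<\tau<1$ and $|\nu|<1$. Then $M^2=(1-\tau^2)(1-\nu^2)$, and the
measure in (\ref{J}) becomes $2M\w_1\w_2\,d\tau\,d\nu$. The integrals over $\nu$ all follow,
by differentiation and partial fractions, from
$\int d\nu\,(1-\nu^2)^{-1/2}(1-\tau^2\nu^2)^{-1}=\pi/r$, where $r=\sqrt{1-\tau^2}$. With
$v=1/(1+r)$ they give
\begin{align*}
 J_4&=\int_0^1\!\frac{\tau r^3d\tau}{(1+\tau)^3}
      \left[\frac{32r-64v+51v^2-2v^3}{7200\,(1+\tau)}
      +(4+3\tau)\frac{48r-31v-31v^2+2v^3}{4320}\right]\\
    &=-\frac l{36}+\frac{1787}{86400},\\
 J_5&=-\frac1{144}\int_0^1\!\frac{r^3d\tau}{(1+\tau)^3}
      \left[\frac{1+2\tau}{1+\tau}(2v-v^2)+(1+3\tau+\tau^2)(v+v^2)\right]\\
    &=\frac l{24}-\frac{29}{864}.
\end{align*}
Both integrands are rational in the variable $r/(1+\tau)$. The sum of the six terms is
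$J=\frac7{24}\ln2-\frac{1299}{6400}$. By (\ref{W}) and (\ref{J}), light-by-light scattering
therefore adds
\begin{equation}
   -4W=\frac{\alpha^2}{\pi m}\left(\frac{1299}{800}-\frac73\ln2\right)      \label{lbl}
\end{equation}
to $g_0$ in the $1/L^4$ term of (\ref{E2exp}).

This calculation can be checked in two independent ways. First, set $p=0$ in (\ref{I}) but
keep $\kappa$ as a free parameter, so that the loop probes a potential $\e\,e^{-\kappa|z|}$.
Gauge invariance requires the terms of order $\kappa^{-1}$ and $\kappa^0$ to integrate to
zero. From (\ref{a}) these terms are
\[
   \frac{5\,(t^2N-t^2-8\beta U+2V)}{64\,\w^5\kappa}
   +\frac{81t^2-97t^2N+444\beta U+43Z-135V}{960\,\w^6},
\]
and each does vanish on integration over $q$, both for $b\perp\e$ and for $b=\e$. The next
term gives $\int d^3q\,I/(2\pi)^3=\kappa\,[1+2(b\cdot\e)^2]/360\pi^2m^4$, which is the value
required by the Euler-Heisenberg Lagrangian.

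Second, $I_4$ involves only the polarization tensor in a constant field. The integrals above,
applied to $I_4$ alone, give a contribution $-5/1728$ to $J$. Expanding instead the
proper-time representation of Tsai\cite{Tsai} to second order in the field, one finds
\[
   -\frac1{4\pi}\int_0^1d\nu\left[\frac{2}{27\sqrt{1-\nu^2}}
   -\frac{11}{108}\sqrt{1-\nu^2}\right]=-\frac5{1728}.
\]

Combining (\ref{E2exp}), (\ref{g0}), (\ref{E4exp}) and (\ref{lbl}), we arrive at the Casimir
energy
\begin{align}
 E={}&-\frac{\pi^2}{720L^3}+\frac{\pi^2\alpha}{2560\,mL^4}
      \left[1+\frac\alpha\pi\left(\frac{82853}{4725}-\frac{224}{45}\ln2
      -\frac{152\pi}{45}\right)\right]\nonumber\\
     &-\frac{27\alpha^2\,[2\zeta(4)+\zeta(5)]}{8192\,\pi^2m^2L^5}
      -\frac{5\pi^4\alpha\,[1+O(\alpha)]}{774144\,m^3L^6}\nonumber\\
     &+\frac{\alpha^2}{m^4L^7}\left[\frac{225\,[2\zeta(6)+\zeta(7)]}{131072\,\pi^2}
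      -\frac{11\pi^4}{3888000}\right],                                      \label{result}
\end{align}
up to terms of order $\alpha^3$ or $L^{-8}$. The coefficient of $\alpha/\pi$ in the first line
is $3.4731$, of which $0.0683$ comes from light-by-light scattering. The $1/L^6$ term of order
$\alpha$ is implicit in the integral representations of \cite{BL,BS}. We have not calculated
its correction of relative order $\alpha$, which requires $\ve_6$. The second-order energy is
thus larger than (\ref{KR}) by three powers of $mL$. Moreover, the complete coefficient of
$\alpha^2/m^4L^7$ is $+2.54\times10^{-4}$, whereas (\ref{KR}) alone gives
$-2.76\times10^{-4}$.

The leading first-order correction can be described as an increase of the separation by
$3\alpha/32m$\cite{BRW,BL}. At second order such a shift accounts for the terms with $\zeta(4)$
and $\zeta(6)$ in (\ref{result}), but not for those with $\zeta(5)$ and $\zeta(7)$. The reason
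can be seen in (\ref{E2}): vacuum polarization makes an ideal plate slightly transparent, like
a delta-function mirror. This also allows a last comparison. For mirrors with the potential
$2\lambda\,\delta(z)$, one replaces $g$ by $g+1/\lambda$ in (\ref{E2}). The cross term in our
$1/L^5$ coefficient then multiplies the first-order correction by
$1-4\,[1+45\zeta(5)/\pi^4]/\lambda L$, which is the factor found by Bordag and
Scharnhorst\cite{BS}.

\end{document}
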